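\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sG}{\mathcal G}
\newcommand{\sL}{\mathcal L}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Trace}{\mathrm{Trace}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\SSS}{\mathsf S}

\begin{document}
\title[Local systems with group $\Co_3$: a short proof]{Local systems with monodromy group $\Co_3$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katz, Rojas-Le\'on and Tiep proved that several local systems of rank $23$ in characteristic $3$ have the Conway group $\Co_3$ as arithmetic and geometric monodromy group. We give a short proof of their full theorem. Finiteness comes from six identities between small integers, and the group is recognized by constructing a Leech lattice on which it acts.
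\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Section 1 introduces the local system on $\G_m\times\A^2$ of which all those in the main theorem of \cite{K-RL-T} are restrictions. Section 2 reduces the finiteness of its monodromy to a question about making change with coins of values $3^i$, $5\cdot3^i$ and $23\cdot 3^i$. Section 3 answers that question with six exchanges of coins. These replace the induction of \cite[Thm.~3.1]{K-RL-T}, which has several thousand initial cases and $921$ digit inequalities in its inductive step. Section 4 makes the monodromy group act on the Leech lattice, fixing a vector of norm $6$, and deduces the main result, Theorem \ref{main}. This takes the place of the primitivity lemma, the calculation of traces over $\F_{81}$ and $\F_{243}$, and the appeal to the classification of finite simple groups in \cite{K-RL-T}. No result of that paper is assumed.

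\section{The set up, and two geometric lemmas}
Choose a prime $\ell\ne3$ and identify $\overline{\Q_\ell}$ with $\C$. Let $\psi$ be a nontrivial additive character of $\F_3$, let $\chi$ be the quadratic character of $\F_3^\times$, and let
$$\alpha:=-\bigl(\psi(1)-\psi(-1)\bigr)$$
be the negative of their Gauss sum, so that $\alpha^2=-3$. The letter $K$ always denotes a field with $q=3^f$ elements. It carries the additive character $\psi_K:=\psi\circ\Trace_{K/\F_3}$ and the quadratic character $\chi_K$.

Let $S:=\G_m\times\A^2$ over $\F_3$, with coordinates $(r,s,t)$. With $x$ the coordinate on a second copy of $\G_m$, and $pr:S\times\G_m\to S$ the projection, put
$$\sG:=R^1pr_!\bigl(\sL_{\psi(rx^{23}+sx^5+tx)}\otimes\sL_{\chi(rx)}\bigr)\otimes\alpha^{-\deg}.$$
On every fibre of $pr$, the rank one sheaf in parentheses is tamely and nontrivially ramified at $0$, and has Swan conductor $23$ at $\infty$. Hence $\sG$ is lisse \cite[2.1.2]{Lau-SC} of rank $23$, and it is pure of weight zero by Weil. Its trace function on $S(K)$ is
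$$T_K(r,s,t)=-\alpha^{-f}\sum_{x\in K^\times}\psi_K(rx^{23}+sx^5+tx)\chi_K(rx),$$
and $|T_K|\le23$. As usual, $G_{arith}$ and $G_{geom}$ denote the Zariski closures of the images of $\pi_1$ and $\pi_1^{geom}$ in the representation given by a local system.

An \emph{admissible line}, over a finite extension $k$ of $\F_3$, is a nonempty intersection of $S_k$ with a line in $\A^3_k$ which is parallel to a coordinate axis and misses the origin.

\begin{lem}\label{irred}
The restriction of $\sG$ to any admissible line is geometrically irreducible. In particular, so is $\sG$.
\end{lem}

\begin{proof}
We use the diophantine criterion \cite[7.0.3]{Ka-RLS}: a local system which is pure of weight zero on a smooth, geometrically connected curve over $k$ is geometrically irreducible if the mean of $|\Trace|^2$ over the $K$-points tends to $1$ as $K/k$ grows.

Along the line, our polynomial is $cx^n+h(x)$, where $c$ is the parameter, $n\in\{1,5,23\}$, and $h$ is a fixed nonzero combination of the other two monomials. Thus $\deg h$ is prime to $3n$. Orthogonality in $c$ gives
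$$\frac1{q^2}\sum_{c\in K}\Bigl|\sum_{x\in K^\times}\psi_K(cx^n+h(x))\chi_K(x)\Bigr|^2
=\frac1q\sum_{\zeta\in\mu_n(K)}\ \sum_{x\in K^\times}\psi_K\bigl(h(\zeta x)-h(x)\bigr).$$
For $\zeta\neq1$ the polynomial $h(\zeta x)-h(x)$ has the same degree as $h$, so the right side is $1+O(q^{-1/2})$ by Weil's bound. When $n=23$ we must omit the term $c=0$, which is $O(q^{-1})$ by the same bound.
\end{proof}

\begin{lem}\label{inertia}
On the line $(1,0,t)$, the inertia group $I(\infty)$ acts on $\sG$ as $\epsilon\oplus W$, where $\epsilon$ is a character of order $2$, and the restriction of $W$ to the wild inertia group $P(\infty)$ is a sum of $22$ distinct nontrivial linear characters, permuted transitively by $I(\infty)$.
\end{lem}

\begin{proof}
On this line, $\sG$ is geometrically the Fourier transform of $\sL_{\psi(x^{23})}\otimes\sL_{\chi(x)}$. By stationary phase (\cite[2.3.3.1, 2.4.3]{Lau-TF}, \cite[7.4]{Ka-ESDE}), the point $x=0$ contributes $\epsilon=\sL_{\chi(t)}$, and the point $x=\infty$ contributes a representation $W$ of dimension $22$ with all slopes $23/22$. By \cite[1.14]{Ka-GKM}, a representation of $I(\infty)$ whose dimension $n$ is prime to the characteristic, and whose only slope has exact denominator $n$, restricts to $P(\infty)$ as a sum of $n$ distinct linear characters forming one $I(\infty)$-orbit. They are nontrivial because the slope is positive.
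\end{proof}

\section{A criterion for finiteness}
That integrality of traces implies finite monodromy is a principle of Katz \cite[8.14]{Ka-ESDE}, see also \cite[Prop.~2.1]{K-RL-T}. For traces in $\Z$, a classical argument of Burnside suffices.

\begin{lem}\label{burnside}
If every $T_K$ takes values in $\Z$, then the group $G_{arith}$ of $\sG$ is finite, and its character is integer-valued.
\end{lem}

\begin{proof}
Let $\Gamma$ be the image of $\pi_1(S)$. By Chebotarev and continuity, all traces of elements of $\Gamma$ lie in the finite set $\Z\cap[-23,23]$. Being irreducible, $\Gamma$ contains a basis $(\gamma_i)$ of the matrix algebra. An element $\gamma\in\Gamma$ is determined by the numbers $\Trace(\gamma\gamma_i)$, so $\Gamma$ is finite.
\end{proof}

Stickelberger's theorem turns the divisibility of exponential sums into a problem about their exponents. This is the method of \cite{M-S-C-K} and \cite{Bl}, and of \cite[Thm.~1]{R-L} and \cite[Thm.~2.7]{K-RL-T} in the study of monodromy. We need it in the following form.

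A \emph{coin} is an integer $3^in$ with $i\ge0$ and $n\in\{1,5,23\}$. For an integer $N\ge0$, let $w(N)$ be the least number of coins, repetitions allowed, with sum $N$. Clearly $w(M+N)\le w(M)+w(N)$.

\begin{prop}\label{criterion}
Let $q=3^f$. Suppose that $w(N)\ge f$ for all $N\ge0$ with $N\equiv(q-1)/2\pmod{q-1}$. Then $T_K$ takes values in $\Z$.
\end{prop}

\begin{proof}
Write $T_K(r,s,t)=-\alpha^{-f}\Sigma$, with $\Sigma\in\Z[\zeta_3]$. The substitution $x\mapsto-x$ gives $\overline\Sigma=(-1)^f\Sigma$, and $\overline\alpha=-\alpha$. So $T_K(r,s,t)$ is real, and hence lies in $\Z[1/3]$. It remains to show that $\ord(\Sigma)\ge f$, where $\ord$ is the valuation of $\Q_3(\zeta_3,\mu_{q-1})$ with $\ord(\alpha)=1$.

Let $\omega$ be the Teichm\"uller character of $K^\times$. For $y\in K^\times$, Fourier inversion gives
$$\psi_K(y)=\frac1{q-1}\sum_{a=0}^{q-2}g_a\,\omega(y)^a,\qquad g_a:=\sum_{z\in K^\times}\psi_K(z)\omega(z)^{-a}.$$
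Stickelberger's theorem \cite[Prop.~6.13]{Wa} says that $\ord(g_a)$ is the sum of the ternary digits of $a$. Thus $\ord(g_a)\ge w(na)$ for each $n\in\{1,5,23\}$. Expand in this way those of $\psi_K(rx^{23})$, $\psi_K(sx^5)$, $\psi_K(tx)$ whose coefficient is nonzero, and multiply. We obtain a finite expansion, valid for all $x\in K^\times$,
$$\psi_K(rx^{23}+sx^5+tx)=\sum_{N\ge0}c_N\,\omega(x)^N,\qquad\ord(c_N)\ge w(N).$$
Multiply by $\chi_K(rx)=\chi_K(r)\omega(x)^{(q-1)/2}$ and sum over $x$. Only the terms with $N\equiv(q-1)/2\pmod{q-1}$ survive, and each of them has $\ord\ge f$.
\end{proof}

\section{Finiteness of the monodromy}
The finiteness below was discovered in \cite[\S3]{K-RL-T}, and proved there by cutting integers into blocks of up to four ternary digits. The function $w$ allows us to remove one digit at a time.

\begin{lem}{\rm (Exchange Lemma)}\label{exchange}
For every $m\ge0$, we have $w(3m+1)\ge w(m)+1$.
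\end{lem}

\begin{proof}
Among the shortest expressions of $3m+1$ as a sum of coins, take one with the fewest coins prime to $3$. Consider the identities
$$\begin{aligned}
1+5&=3+3,&\qquad 1+23&=9+15,&\qquad 1+1+1&=3,\\
5+5&=1+9,& 5+23&=1+27,& 23+23&=1+45.
\end{aligned}$$
Replacing a left side by its right side lowers the number of coins prime to $3$ without lengthening the expression. So no left side occurs. Hence either there is at most one coin prime to $3$, or there are exactly two and both equal $1$. Their sum is $1$ modulo $3$, while $5\equiv23\equiv1+1\equiv2$. So there is exactly one, and it equals $1$. Remove it and divide the other coins by $3$.
\end{proof}

\begin{thm}\label{finite}
The group $G_{arith}$ of $\sG$ is finite, its character is integer-valued, and it has no subgroup of index $2$.
\end{thm}

\begin{proof}
Let $q=3^f$ and $N=(q-1)/2+m(q-1)$ with $m\ge0$. The $f$-th iterate of $u\mapsto3u+1$ sends $m$ to $qm+(q-1)/2=N+m$. By Lemma \ref{exchange},
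$$w(m)+f\le w(N+m)\le w(N)+w(m).$$
Thus $w(N)\ge f$. The first two assertions now follow from Proposition \ref{criterion} and Lemma \ref{burnside}.

A subgroup of index $2$ would define a connected \'etale double cover of $S$. Since $\mathrm{Pic}(S)=0$ and the units on $S$ are the $\pm r^j$, this cover is obtained by extracting a square root of $-1$, $r$ or $-r$. Each of these functions takes the nonsquare value $-1$ at one of the $\F_3$-points $(\pm1,0,0)$. So it suffices to show that the Frobenius element $\phi\in G_{arith}$ at either point has odd order.

As $x^{23}=x$ on $\F_3$, the choice of $\alpha$ gives $\Trace(\phi)=1$, whence $\Trace(\phi^{11})\equiv1\pmod{11}$. On the other hand, $\Trace(\phi^{11})=T_K(\pm1,0,0)$ for $K=\F_{3^{11}}$. This field contains $\mu_{23}$, and the summand defining $T_K(\pm1,0,0)$ is constant on the cosets of $\mu_{23}$. So $\Trace(\phi^{11})$ is a multiple of $23$, that is, one of $0,\pm23$. The congruence forces it to be $23$, and therefore $\phi^{11}=1$.
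\end{proof}

\section{Identification of the monodromy groups}
Feit \cite{Fe} connected rational representations of degree $23$ with the Conway groups by means of invariant lattices, and Plesken \cite{Pl} studied such lattices in prime degree. The strategy of this section comes from their work, but we use neither of their classifications: the inertia group makes a direct argument possible.

All lattices are positive definite. The \emph{norm} of a vector $y$ is $(y,y)$, a \emph{root} is a lattice vector of norm $2$, and $L^*$ is the dual of $L$. We rely on three classical facts.

\begin{enumerate}[\rm(A)]
\item (Milgram, \cite[App.~4]{M-H}.) An even lattice $L$ of rank $n$ and determinant $d$ satisfies $\sum_{y\in L^*/L}\exp(\pi i(y,y))=\sqrt d\,\exp(2\pi in/8)$.
\item (Venkov and Conway, \cite[Chs.~18, 12, 10]{C-S}.) If an even unimodular lattice of rank $24$ has roots, they span a space of dimension $24$. If it has none, it is the Leech lattice. The automorphism group of the Leech lattice is transitive on the vectors $e$ of norm $6$. The stabilizer of $e$ is by definition $\Co_3$, and $e^\perp$ affords its representation of degree $23$.
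\item (Finkelstein \cite{Fi}, see also \cite{ATLAS}.) A maximal subgroup of $\Co_3$ of order divisible by $23$ is isomorphic to $M_{23}$, which has no irreducible character of degree $23$.
\end{enumerate}

The degree of an irreducible character divides the order of the group. So by (C), no proper subgroup of $\Co_3$ is irreducible on $\C^{23}$.

\begin{thm}\label{group}
Let $G<\GL_{23}(\C)$ be a finite irreducible group with integer-valued character and no subgroup of index $2$. Suppose there are subgroups $P\lhd I\le G$, with $P$ a $3$-group, such that $I$ acts on $\C^{23}$ as $\epsilon\oplus W$, where
\begin{enumerate}[\rm(i)]
\item $\epsilon$ is a character of order $2$;
\item $W|_P$ is a sum of $22$ distinct nontrivial linear characters, permuted transitively by $I$.
\end{enumerate}
Then $G$ is $\Co_3$ in its representation of degree $23$.
\end{thm}

\begin{proof}
The fixed space of $P$ is a line, so our representation occurs exactly once in $\C[G/P]$. Its central idempotent has rational coefficients, and therefore cuts out of $\Q[G/P]$ a rational model $V\cong\Q^{23}$. By irreducibility, $G$ contains an element $\sigma$ of order $23$. Its characteristic polynomial on $V$ is rational, so it is $X^{23}-1$.

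Consider the pairs consisting of a $G$-invariant positive definite form $(\ ,\ )$ on $V$ and a $G$-stable lattice $L$ of rank $23$ which is even for this form. Choose a pair for which $d:=\det L$ is least. The group $A:=L^*/L$ has order $d$, and the form induces a perfect pairing $A\times A\to\Q/\Z$.

\smallskip
{\it Step 1: $A$ is cyclic.}

For a prime $p$, put $M:=L\cap pL^*$ and $m:=\dim_{\F_p}L/M$. Then $L/M$ is the quotient of $L/pL$ by the radical of the form, so it is a self-dual $G$-module. Also $\dim_{\F_p}A/pA=23-m$, since $m$ is the rank of a Gram matrix modulo $p$.

We claim that $m\in\{0,1,22,23\}$. If $p\ne3$, then $L\otimes\overline{\F_p}$ is a sum of $23$ distinct linear characters of $P$, and $I$ permutes $22$ of them transitively. This gives the claim. If $p=3$, the eigenvalues of $\sigma$ on $L/M$ are distinct $23$rd roots of unity, forming a set stable under cubing and under inversion. Since $3$ and $-1$ generate $(\Z/23\Z)^\times$, the claim holds again.

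Suppose that $m\le1$. The form $p^{-1}(\ ,\ )$ is integral on $M$. The vectors of $M$ of even norm for this form make up a $G$-stable lattice of index at most $2p$ in $L$. Its determinant for the new form is at most $(2p)^2p^{-23}d<d$, against the choice of $d$. So $\dim A/pA\le1$ for every $p$.

\smallskip
{\it Step 2: $G$ acts trivially on $A$, and $d\in\{2,6\}$.}

An automorphism of $A$ preserving the pairing is multiplication by some $u$ with $u^2\equiv1\pmod d$. As $G$ has no subgroup of index $2$, it acts trivially on $A$. Take $\tau\in I$ with $\epsilon(\tau)=-1$. The operator $(1+\tau)\sum_{g\in P}g$ is zero on $V$, and is multiplication by $2|P|$ on $A$. So $d$ divides $2|P|$.

Let $y\in L^*$ generate $A$. If $9$ divides $d$, then $z:=(d/3)y$ has integral norm, and this norm is even because $3z\in L$. Then $L+\Z z$ is a $G$-stable even lattice of determinant $d/9$, which is impossible. So $d$ divides $6$. Finally $d$ is even, because the form on $L/2L$ is alternating and $23$ is odd.

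\smallskip
{\it Step 3: An even unimodular lattice.}

Write $(y,y)=a/d$, with $a$ an integer prime to $d$. By (A),
$$\sum_{j=0}^{d-1}\exp(\pi iaj^2/d)=\sqrt{d/2}\,(1-i).$$
For $d=2$ the left side is $1+i^a$. For $d=6$ it is $\sqrt3(1\pm i)$ if $a\equiv\pm1\pmod{12}$, and $-\sqrt3(1\pm i)$ if $a\equiv\pm5\pmod{12}$. So in both cases $a\equiv-1\pmod{2d}$.

Adjoin to $V$ an orthogonal vector $e$ of norm $d$, fixed by $G$, and put
$$\Lambda:=(L\oplus\Z e)+\Z\,(y+e/d).$$
The vector $y+e/d$ pairs integrally with $L\oplus\Z e$, has order $d$ modulo this lattice, and has even norm $(a+1)/d$. As $L\oplus\Z e$ is even of determinant $d^2$, the lattice $\Lambda$ is even and unimodular, of rank $24$. It is $G$-stable by Step 2. The $G$-submodules of $\Lambda\otimes\Q$ are $0$, $\Q e$, $V$ and the whole space, and the fixed space of $P$ has dimension $2$.

\smallskip
{\it Step 4: All roots of $\Lambda$ lie in $\Q e$.}

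Otherwise the span of the root system $R$ of $\Lambda$ contains $V$, and $\sigma$ acts nontrivially on it. If $\sigma$ moves an irreducible component of $R$, the orbit consists of $23$ mutually orthogonal components, so $R=A_1^n$ with $n\in\{23,24\}$. If not, $\sigma$ acts nontrivially on some component, which must have rank at least $22$. There is only one such component, so it is $G$-stable. Its rank $n$ is then $23$ or $24$, and its type is $A_n$ or $D_n$.

Thus $P$ acts on a root system $A_1^n$, $D_n$ or $A_n$ in $\Lambda$, with $n\in\{23,24\}$. We have
$$\Aut(A_1^n)=\Aut(D_n)=\{\pm1\}^n\rtimes\SSS_n,\qquad\Aut(A_n)=\{\pm1\}\times\SSS_{n+1}.$$
By Sylow's theorem, the image of $P$ is conjugate into the symmetric group. So $P$ acts on the span of this root system, which is $\Q^n$ or the sum-zero hyperplane in $\Q^{n+1}$, by permuting $23$, $24$ or $25$ coordinates. The orbits have size $1$, $3$ or $9$, so there are at least four of them. Hence $P$ fixes a space of dimension at least $3$, a contradiction.

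\smallskip
By Step 4 and (B), $\Lambda$ has no roots and is the Leech lattice. In particular $e$ is not a root, so $d=6$. Thus $G$ is an irreducible subgroup of the stabilizer $\Co_3$ of $e$, acting on $V=e^\perp$, and (C) gives $G=\Co_3$.
\end{proof}

We can now prove \cite[Thm.~4.2]{K-RL-T}, with its six cases in their original order. The use of (C) to pass to subfamilies is taken from that paper.

\begin{thm}\label{main}
Let $k$ be any finite extension of $\F_3$. The restriction of $\sG$ to each of the following schemes has $G_{geom}=G_{arith}=\Co_3$, acting by its irreducible orthogonal representation of degree $23$:
\begin{enumerate}[\rm(i)]
\item the line $(1,0,t)$ over $\F_3$;
\item the plane $(1,s,t)$ over $\F_3$;
\item all of $S=\G_m\times\A^2$ over $\F_3$;
\item the line $(1,s_0,t)$ over $k$, for any $s_0\in k$;
\item the line $(1,s,0)$ over $\F_3$;
\item the punctured line $(r,s_0,t_0)$, $r\ne0$, over $k$, for any $(s_0,t_0)\ne(0,0)$ in $k^2$.
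\end{enumerate}
The same holds on every admissible line.
\end{thm}

\begin{proof}
Let $G$ be the group $G_{arith}$ of $\sG$ on $S$, and let $P\lhd I$ be the images in $G$ of the groups $P(\infty)\lhd I(\infty)$ of the line (i). Lemmas \ref{irred} and \ref{inertia} and Theorem \ref{finite} supply the hypotheses of Theorem \ref{group}, so $G=\Co_3$. For each restriction in the statement, we have $G_{geom}\le G_{arith}\le G$. Each of the schemes contains an admissible line, so $G_{geom}$ is irreducible by Lemma \ref{irred}. By (C), it is all of $G$.
\end{proof}

\end{document}
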